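\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\p}{{\mathbb P}}
\newcommand{\g}{{\mathbb G}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\aut}{\mathfrak{aut}}

\begin{document}
\title{The extremal case of the theorem on tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Sierra's form of Zak's theorem on tangencies, a tangency locus of an $n$-dimensional projective manifold $X$ has dimension at most $\dim SX-1-n$. When the secant variety $SX$ is not the whole space, we classify the cases of equality, and so obtain the optimal bound $\dim SX-2-n$ outside five explicit families. As an application, we find the dimensions in which the next-to-extremal case of Zak's theorem on linear normality occurs.
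\end{abstract}
\maketitle

\section{Introduction}
Let $X\subsetneq\p^N$ be a non-degenerate complex manifold of dimension $n$, let $s$ be the dimension of its secant variety $SX$, and let $\delta:=2n+1-s$. Suppose that a linear subspace $L\subsetneq\p^N$ of dimension $m$ is tangent to $X$ along an irreducible closed subvariety $Y$ of dimension $r$. Zak proved that $r\leq m-n$ \cite[Ch.~I, Corollary 1.8]{zak}. Sierra \cite[Theorem 1]{sie} added the bound $r\leq s-1-n$, and observed that Severi varieties attain it. We prove the following:

\begin{theorem}\label{thm:main}
Assume that $SX\neq\p^N$, or that $X$ is not linearly normal. Then
$$r\leq\min\{m-n,\ s-2-n\},$$
unless $L$ is a hyperplane and $(X,L,Y)$ is one of the following triples, or an isomorphic projection of one of them from a centre contained in the hyperplane:
\begin{enumerate}
\item[(i)] $X=v_2(\p^n)$ with $n\geq 2$, $L$ is given by a double hyperplane of $\p^n$, and $Y$ is that hyperplane;
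\item[(ii)] $X$ is the blow-up of $\p^n$ along a linear subspace $\Lambda$ with $0\leq\dim\Lambda\leq n-3$, embedded by the quadrics containing $\Lambda$, $L$ is given by a double hyperplane containing $\Lambda$, and $Y$ is the strict transform of that hyperplane;
\item[(iii)] $X$ is the Segre embedding of $\p^a\times\p^b$ with $a,b\geq 2$, $L$ is given by a bilinear form of rank one, and $Y=\p^{a-1}\times\p^{b-1}$;
\item[(iv)] $X$ is the Pl\"ucker embedding of $\g(1,k)$ with $k\geq 5$, $L$ is given by a skew form of rank two, and $Y=\g(1,k-2)$;
\item[(v)] $X\subset\p^{26}$ is the $16$-dimensional $E_6$-variety, $L$ lies in the closed orbit of $\p^{26*}$, and $Y$ is an $8$-dimensional quadric.
\end{enumerate}
In these cases $r=s-1-n$, and $\delta=1,1,2,4,8$ respectively.
\end{theorem}

The new bound is attained by manifolds of general type of arbitrarily large degree (Remark \ref{rem:sharp}), and the hypothesis on $X$ cannot be dropped (Remark \ref{rem:roth}). The manifolds (i), (iii), (iv) and (v) are Zak's Scorza varieties \cite[Ch.~VI]{zak}, which are thus characterized, together with (ii), by a single hyperplane section. Earlier characterizations of Veronese varieties and their inner projections \cite{mss,han} require $N$ to be close to its maximal value. For other extensions of the theorem on tangencies see \cite{cc}, and for the case of a \emph{general} tangent hyperplane see \cite{ein,ir,fed}.

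Theorem \ref{thm:main} improves \cite[Corollary 1 (i), (iii)]{sie} as follows.

\begin{corollary}\label{cor:main}
Let $X$ be as in Theorem \ref{thm:main}, and not (an isomorphic projection of) one of the manifolds listed there. Then:
\begin{enumerate}
\item[(i)] $N_{X/\p^N}(-1)$ is $k$-ample for $k\geq s-2-n$.
\item[(ii)] If $s\leq 2n$ (resp.\ $2n-1$, $2n-3$), then all hyperplane sections of $X$ are reduced (resp.\ normal, locally factorial).
\end{enumerate}
\end{corollary}

If $SX\neq\p^N$, then $2s\geq 3n+2$ by Zak's theorem on linear normality, and equality defines the Severi varieties, which exist only for $n=2,4,8,16$ \cite[Ch.~II and IV]{zak}. The next case $2s=3n+3$ was studied by Fujita \cite{fuj} for $n=3$ and by Ohno \cite{ohn}, who also considered manifolds whose secant variety has the largest possible Gauss image \cite{ohn2}. Combining Theorem \ref{thm:main} with a theorem of Russo \cite{rus}, we get:

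\begin{theorem}\label{thm:next}
If $n\geq 2$, $SX\neq\p^N$ and $2s=3n+3$, then $n\in\{3,5,7,15\}$, and each of these dimensions occurs. Hence $SX\neq\p^N$ implies $2s\geq 3n+4$ for every $n\notin\{1,2,3,4,5,7,8,15,16\}$.
\end{theorem}

For linearly normal manifolds with $SX=\p^N$, we classify the extremal cases only when $X$ is defined by quadrics:

\begin{theorem}\label{thm:quadrics}
Assume that $X$ is linearly normal, that $SX=\p^N$, and that $X$ is a set-theoretic intersection of quadrics. Then $r\leq\min\{m-n,\ N-2-n\}$, unless $X$ is a quadric, the Segre embedding of $\p^1\times\p^{n-1}$, the rational normal scroll $S(1,\dots,1,2)$, a linear section of codimension at most $2$ of $\g(1,4)\subset\p^9$, or a linear section of codimension at most $3$ of the spinor variety $S_4\subset\p^{15}$.
\end{theorem}

\section{Proofs}\label{sec:proofs}
Write $\p^N=\p(V)$. We denote by $\hat Z\subset V$ the affine cone over $Z\subset\p^N$, and by $\hat T_x\subset V$ the tangent space to $\hat X$ at $x\neq 0$. For $Z\subset X$, let $T(Z,X)$ be the union of the embedded tangent spaces $T_zX$ with $z\in Z$, and let $S(Z,X)$ be the join of $Z$ and $X$. We use two known results. The first is Zak's consequence of the connectedness theorem of Fulton and Hansen.

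\begin{theorem}[{\cite[Ch.~I, Theorem 1.4]{zak}}]\label{thm:zak}
Let $Z\subset X$ be an irreducible closed subvariety. If $T(Z,X)\neq S(Z,X)$, then $\dim T(Z,X)=n+\dim Z$ and $\dim S(Z,X)=n+\dim Z+1$.
\end{theorem}

A \emph{prolongation} of $X$ is a symmetric bilinear map $A:V\times V\to V$ such that $A(x,V)\subset\hat T_x$ for all $x\in\hat X\setminus 0$. These maps form the space $\aut(\hat X)^{(1)}$ studied by Hwang and Mok \cite{hm}. The second result is the classification of Fu and Hwang \cite{fh1}, in its corrected form.

\begin{theorem}[{\cite[Theorem 7.13]{fh2}}]\label{thm:fh}
Let $X\subsetneq\p^N$ be a non-degenerate linearly normal manifold with a non-zero prolongation. If $SX\neq\p^N$, then $X$ is one of the manifolds \textup{(i)--(v)} of Theorem \ref{thm:main}. If $SX=\p^N$, then $X$ is one of the manifolds listed in Theorem \ref{thm:quadrics}.
\end{theorem}

Our main step, Theorem \ref{thm:prol} below, constructs a non-zero prolongation from a hyperplane which is tangent in dimension $s-1-n$.

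\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $T(Y,X)\subset L$ and $X\not\subset L$, Theorem \ref{thm:zak} gives $r\leq m-n$ and $r\leq s-1-n$, as in \cite{sie}. Suppose that $r=s-1-n$. Replace $X$ by its linear normalization and $L$ by its inverse image. The centre of projection misses the secant variety, so $s$ is unchanged, and now $SX\neq\p^N$. Let $H$ be any hyperplane containing $L$. By Theorems \ref{thm:prol} and \ref{thm:fh}, $X$ is one of the manifolds (i)--(v).

It remains to find the hyperplanes $H$ that are tangent along a subvariety of codimension $\delta$ in $X$. In cases (i) and (ii) the divisor $X\cap H$ must be non-reduced. The exceptional divisor in (ii) has multiplicity at most one in $X\cap H$, so the corresponding quadric of $\p^n$ is a double hyperplane. In case (iii), a form of rank $t$ is tangent exactly along $\p^{a-t}\times\p^{b-t}$. In case (iv), a form of rank $2t$ is tangent exactly along $\g(1,k-2t)$. In case (v) there are three orbits of hyperplanes, whose tangency loci are empty, a point and an $8$-dimensional quadric \cite[Ch.~III and IV]{zak}. This gives the list and the last assertion. In each case $Y$ determines $H$, so $L=H$.
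\end{proof}

\begin{remark}\label{rem:sharp}
Let $(Z,H_0,Y_0)$ be one of the triples (i)--(v), with $Z\subset\p^M$. In the cone over $Z$ in $\p^{M+1}$, let $X$ be the cyclic cover $w^k=f$ of $Z$, where $f$ is a general form of degree $k\gg 0$. Then $X$ is a non-degenerate manifold of general type. Its secant variety lies in the cone over $SZ$, so $SX\neq\p^{M+1}$ and $s\leq\dim SZ+1$. The cone over $H_0$ is tangent to $X$ along the inverse image of $Y_0$, which has dimension $r=\dim SZ-1-n\geq s-2-n$. By Theorem \ref{thm:main}, $r=s-2-n$. The other bound $r\leq m-n$ is attained by the fibres of a scroll over a curve.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The fibres of the map from the conormal variety of $X$ to $\p^{N*}$ are the singular loci of the hyperplane sections of $X$. They have dimension at most $s-2-n$, which is (i). In the three cases of (ii), every hyperplane section is a local complete intersection which is non-singular in codimension $0$, $1$ and $3$ respectively. We conclude by Serre's criteria and by \cite[Exp.~XI, Corollaire 3.14]{sga}.
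\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:next}]
Here $n=2\delta+1$ and $s-1-n=\delta+1$. Let $z$ be a general point on a general secant line. Let $F$ be the closure of the fibre through $z$ of the Gauss map of $SX$, which is a linear space. The entry loci of the general points of $F$ have pure dimension $\delta$. Let $\Gamma$ be the closure of their union. By Terracini's lemma, $\Gamma\subset F$ and $T_zSX$ is tangent to $X$ along $\Gamma$.

If $\dim\Gamma>\delta$, then $X$ is one of the exceptions in Theorem \ref{thm:main}, and $n=2\delta+1$ forces $n\in\{3,5\}$. If $\dim\Gamma=\delta$, then counting secant lines gives $\dim F+\delta\leq 2\dim\Gamma+1$. So the entry locus of $z$ is a hypersurface in $F=\p^{\delta+1}$. A general secant line meets $X$ in just two reduced points, so this hypersurface is a quadric. For manifolds with quadratic entry locus and $\delta\geq 3$, Russo proved that $2^{\lfloor(\delta-1)/2\rfloor}$ divides $n-\delta$ \cite[Theorem 2.8]{rus}. As $n-\delta=\delta+1$, we get $\delta\in\{1,2,3,7\}$.

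The four dimensions are realized by $\p^2\times\p^3$ and by general hyperplane sections of the Severi varieties of dimension $4$, $8$ and $16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadrics}]
If the bound fails, then $m=N-1$ and $r=N-1-n$. Apply Theorems \ref{thm:prol} and \ref{thm:fh}.
\end{proof}

\begin{remark}\label{rem:roth}
Without the hypotheses of Theorems \ref{thm:main} and \ref{thm:quadrics}, there are extremal manifolds of unbounded degree in every dimension $n\geq 2$. Let $X\subset\p^{2n-1}$ be the locus where
$$\begin{pmatrix}a_1&\cdots&a_{n-1}&f\\ b_1&\cdots&b_{n-1}&g\end{pmatrix}$$
has rank at most one, where the $a_i,b_i$ are general linear forms and $f,g$ are general forms of degree $k$ (these are Roth varieties, cf.\ \cite{ili}). The entries have no common zero, and $X$ is a non-degenerate manifold of dimension $n$ and degree $1+k(n-1)$. The equations $a_1b_j=b_1a_j$ and $a_1g=b_1f$ show that the hyperplane $a_1=0$ is tangent to $X$ along $\{a_1=\dots=a_{n-1}=b_1=f=0\}$, which has dimension $n-2=N-1-n$.
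\end{remark}

\section{A result on extremal tangent hyperplanes}
This section is devoted to the result used in Section \ref{sec:proofs}.

\begin{theorem}\label{thm:prol}
Let $X\subsetneq\p^N$ be a non-degenerate linearly normal manifold, and let $H$ be a hyperplane tangent to $X$ along an irreducible closed subvariety $Y$ of dimension $r=s-1-n$. If $SX\neq\p^N$, or if $X$ is a set-theoretic intersection of quadrics, then $X$ has a non-zero prolongation.
\end{theorem}

The idea is to write a general point of $SX$ as a sum $u+y$ in finitely many ways, with $u\in X\setminus H$ and $y\in\hat Y$, and to take the mean of the vectors $y$, as in Abel's theorem. The mean is a quadratic map. It gives a prolongation as soon as it vanishes on $X$, and we prove this vanishing by means of the Gauss map of $SX$.

Fix a Hermitian norm on $V$ and a linear form $h$ defining $H$. For a cone $Z\subset V$ put $Z^\circ:=Z\cap\{h=1\}$. Let $\hat S$ be the cone over $SX$, and let $U:=\hat X^\circ$.

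\begin{lemma}\label{lem:finite}
There is a constant $\kappa$ such that $|y|\leq\kappa|u+y|^2$ for all $u\in U$ and $y\in\hat Y$. The map $\phi:U\times\hat Y\to\hat S^\circ$, $\phi(u,y)=u+y$, is finite and surjective.
\end{lemma}

\begin{proof}
We show that $|h(x)|\,|y|\leq\kappa|x+y|^2$ for $x\in\hat X$ and $y\in\hat Y$. By homogeneity we may assume that $|y|=1$. The function $h|_{\hat X}$ and its differential vanish at $-y$. So, by compactness, the inequality holds whenever $|x+y|<\epsilon$, for some $\epsilon>0$ and $\kappa$ independent of $y$. If $|x+y|\geq\epsilon$, then $|h(x)|=|h(x+y)|\leq\epsilon^{-1}\|h\|\,|x+y|^2$. Hence $\phi$ is a proper map of affine varieties, so it is finite. It is surjective since $n+r+1=s$.
\end{proof}

Let $d:=\deg\phi$. Choose a dense open set of smooth points $z\in\hat S^\circ\setminus U$ over which $\phi$ is an unramified covering, and call its points \emph{ordinary}. For such $z$, let $(u_1,y_1),\dots,(u_d,y_d)$ be the points of $\phi^{-1}(z)$, and put
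$$\beta(z):=\frac1d\sum_{i=1}^dy_i.$$

\begin{lemma}\label{lem:quadratic}
There is a symmetric bilinear map $B:V\times V\to\ker h$ such that $\beta(z)=B(z,z)$ for all ordinary $z$.
\end{lemma}

\begin{proof}
Extend $\beta$ to a rational map on $\hat S$, homogeneous of degree two. By Lemma \ref{lem:finite}, $|\beta(z)|\leq\kappa|z|^2$. Thus the rational map $(x,x')\mapsto\beta(x+x')$ is locally bounded on the manifold $(\hat X\setminus0)^2$, and hence regular. The ring of regular functions on this manifold is $R\otimes R$, where $R=\bigoplus_{k\geq0}H^0(X,\mathcal O_X(k))$, and $R_1=V^*$ by linear normality. By homogeneity and symmetry,
$$\beta(x+x')=q(x)+2B(x,x')+q(x')$$
with $q\in R_2\otimes\ker h$ and $B$ symmetric bilinear. The bound shows that the right-hand side vanishes for $x'=-x$. So $q(x)=B(x,x)$.
\end{proof}

From now on $\beta(v):=B(v,v)$ and $\ell_v:=2B(v,\cdot)$ for all $v\in V$, so that $\ell_v$ is the differential of $\beta$ at $v$. If $z$ is ordinary, then $T_z\hat S^\circ=T_{u_i}U\oplus T_{y_i}\hat Y$, and the differential of the local branch $z\mapsto y_i$ is the projection $\pi_i$ onto the second summand. Therefore
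\begin{equation}\label{eq:mean}
\ell_z=\frac1d\sum_{i=1}^d\pi_i\quad\text{on } T_z\hat S^\circ,\qquad\tr(\ell_z\mid T_z\hat S^\circ)=r+1.
\end{equation}
Since $\ell_z(V)\subset\ker h$, the trace of $\ell_z$ on an invariant subspace equals its trace on the intersection of that subspace with $\ker h$.

\begin{proposition}\label{prop:prol}
If $\beta$ vanishes on $\hat X$, then $A(v,w):=\frac12(h(v)w+h(w)v)-B(v,w)$ is a non-zero prolongation of $X$.
\end{proposition}

\begin{proof}
Let $z$ be ordinary. As $\beta(u_i)=\beta(y_i)=0$, we have $\beta(z)=2B(u_i,y_i)=\ell_z(y_i)$. Averaging over $i$ gives $\ell_z\beta(z)=\beta(z)$. The vector field $\beta$ is tangent to $\hat S^\circ$ because $y_i\in T_{y_i}\hat Y$. Its integral curves in $\hat S^\circ$ thus satisfy $\ddot z=\dot z$, so they are given by $\tau\mapsto z+(e^\tau-1)\beta(z)$. Put $g_\lambda(z):=z+(\lambda-1)\beta(z)$. It follows that, for all $\lambda\in\C$,
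$$g_\lambda(\hat S^\circ)\subset\hat S^\circ\quad\text{and}\quad\beta\circ g_\lambda=\lambda\beta\ \text{ on }\hat S^\circ.$$

The differential $dg_\lambda=1+(\lambda-1)\ell_z$ preserves $T:=T_z\hat S^\circ$. So, for general $\lambda$, the space $T$ is also the tangent space at the ordinary point $g_\lambda(z)$. Differentiating the last identity, we get
\begin{equation}\label{eq:flow}
\ell_{g_\lambda(z)}\circ(1+(\lambda-1)\ell_z)=\lambda\ell_z\quad\text{on }T.
\end{equation}
If $\nu$ runs over the eigenvalues of $\ell_z|_T$, then those of $\ell_{g_\lambda(z)}|_T$ are $\lambda\nu/(1+(\lambda-1)\nu)$. By \eqref{eq:mean} their sum is $r+1$ for general $\lambda$. An eigenvalue $\nu\notin\{0,1\}$ would give this sum a pole at $\lambda=1-1/\nu$. Hence $\ell_{g_\lambda(z)}|_T$ has characteristic polynomial $t^n(t-1)^{r+1}$ for general $\lambda$, and so for every $\lambda$. Now \eqref{eq:flow} with $\lambda=0$ shows that $dg_0$ has rank at most $n$ on $T$. The irreducible set $g_0(\hat S^\circ)$ therefore has dimension at most $n$. It contains $U$, so it equals $U$.

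In homogeneous form, this says that $A(z,z)\in\hat X$ for all $z\in\hat S$. Moreover $A(u,u)=u$ for $u\in U$, so $A\neq0$. Taking $z=u+\epsilon x$ with $x\in\hat X$ and differentiating at $\epsilon=0$, we obtain $A(u,x)\in\hat T_u$. Since $\hat X$ spans $V$, the map $A$ is a prolongation.
\end{proof}

Until the end of the proof of Proposition \ref{prop:vanish} we assume that $SX\neq\p^N$. We first recall the classical description of the Gauss map $\gamma:z\mapsto T_z\hat S$ (cf.\ \cite{gh} and \cite[Ch.~I, \S2]{zak}). There is a smooth dense open subset $G$ of the closure of its image such that the closures $F_b$ of the fibres over $b\in G$ are linear subspaces and form a vector bundle $\mathcal F\subset G\times V$. We write $E_b\supset F_b$ for the tangent space corresponding to $b$, so that $T_bG\subset\operatorname{Hom}(E_b,V/E_b)$. The open set $S':=\gamma^{-1}(G)$ of smooth points of $\hat S$ is identified with an open subset of $\mathcal F$. After shrinking $G$ and the set of ordinary points, we may assume that all ordinary points lie in $S'$ and that every $F_b$ contains one.

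Differentiating a local section of $\mathcal F$ through $v\in F_b$ gives a map
$$M(v):T_bG\longrightarrow E_b/F_b,$$
which depends linearly on $v$ and is an isomorphism if $v\in F_b\cap S'$. Choose bases and put $P(v):=\det M(v)$. Every $\xi\in T_bG$ kills $F_b$, and the symmetry of second derivatives gives
\begin{equation}\label{eq:sym}
\xi(M(v)\xi')=\xi'(M(v)\xi).
\end{equation}
Taking $M(v)$ invertible, we see that $F_b$ is exactly the common kernel of $T_bG$.

Let $\Omega\subset(\hat X\setminus0)^2$ be the set of pairs $(x,x')$ such that $x+x'\in S'$ and $\hat T_x+\hat T_{x'}=T_{x+x'}\hat S$. It is open and dense by Terracini's lemma, and $b(x,x'):=\gamma(x+x')$ is a submersion $\Omega\to G$. Given $(x,x')\in\Omega$ and $b=b(x,x')$, put
$$K_x:=db(0\oplus\hat T_{x'})\subset T_bG,\qquad I_x:=(\hat T_x+F_b)/F_b,$$
and define $K_{x'}$ and $I_{x'}$ symmetrically.

\begin{lemma}\label{lem:pairs}
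Let $(x,x')\in\Omega$ and $b=b(x,x')$.
\begin{enumerate}
\item[(i)] We have $x,x'\in F_b$, $T_bG=K_x\oplus K_{x'}$ and $E_b/F_b=I_x\oplus I_{x'}$. The four summands have the same dimension $\rho>0$, independent of the pair. The map $M(x)$ kills $K_x$ and sends $K_{x'}$ isomorphically onto $I_x$. In particular, $P(ax+a'x')=(aa')^\rho P(x+x')$.
\item[(ii)] The common kernel of $K_x$ in $E_b$ is $\hat T_x+F_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $b(ax,a'x')=b$ for $(a,a')$ near $(1,1)$, so $x,x'\in F_b$. Differentiating this inclusion, we find that $M(x)\,db(v,v')\equiv v$ modulo $F_b$. Thus $M(x)$ kills $K_x$ and has image $I_x$, and similarly for $x'$. Since $K_x+K_{x'}=T_bG$ and $M(x)+M(x')$ is invertible, both sums are direct. The ranks of $M(x)$ and $M(x')$ are lower semicontinuous on $\Omega$ and have constant sum $\dim G$. So they are constant, and equal by symmetry. Also $\dim G>0$, as $SX$ is not linear. This proves (i).

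The space $\hat T_x$ lies in $E_{b(x,x'')}$ for all $x''$ near $x'$, so it is killed by $K_x$. Likewise $K_{x'}$ kills $\hat T_{x'}$. The common kernels of $K_x$ and $K_{x'}$ meet in $F_b$, so (ii) follows from (i).
\end{proof}

If $z\in F_b^\circ$ is ordinary, then every $(u_i,y_i)$ lies in $\Omega$. So $u_i,y_i\in F_b$, and
\begin{equation}\label{eq:P}
dP_z(y_i)=\rho P(z).
\end{equation}
In particular $B(F_b,F_b)\subset F_b$. Differentiating $\beta(\sigma)$ for a local section $\sigma$ of $\mathcal F$, we see that $\ell_z$ preserves $E_b$ and that
\begin{equation}\label{eq:M}
M(\beta(z))=\ell_zM(z)\qquad\text{for all }z\in F_b.
\end{equation}
The projection $\pi_i$ preserves $F_b\cap\ker h$, and it induces on $E_b/F_b$ the projection onto $I_{y_i}$ along $I_{u_i}$. Hence \eqref{eq:mean} and linearity in $z$ give
\begin{equation}\label{eq:traces}
\tr(\ell_z\mid E_b)=r+1,\qquad\tr(\ell_z\mid E_b/F_b)=\rho\qquad\text{for all }z\in F_b^\circ.
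\end{equation}

The fibre $\phi^{-1}(z)$ defines a rational map from the manifold $\{(b,z)\mid z\in F_b^\circ\}$ to the affine variety $\operatorname{Sym}^d(U\times\hat Y)$. This map is locally bounded by Lemma \ref{lem:finite}, so it is a morphism $\Phi$. By continuity, every point $(u,y)$ of the cycle $\Phi(b,z)$ satisfies $u+y=z$ and $u,y\in F_b$, and $\hat T_y\subset E_b$ if $y\neq0$. Also, $\beta(z)$ is the mean of the vectors $y$ over this cycle.

\begin{lemma}\label{lem:flat}
Let $J\subset G$ be irreducible and locally closed, and assume that $F_J:=\bigcap_{b\in J}F_b$ is not contained in $\ker h$. Then there are an equidimensional closed subset $U_J\subset U\cap F_J$ and an equidimensional closed cone $\hat Y_J\subset\hat Y\cap F_J$ with the following properties.
\begin{enumerate}
\item[(i)] Every component of $U_J\times\hat Y_J$ is mapped by $\phi$ onto $F_J^\circ$. The fibre of $U_J\times\hat Y_J$ over $z\in F_J^\circ$ is the support of $\Phi(b,z)$, for any $b\in J$.
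\item[(ii)] $U_J=U_{\{b\}}\cap F_J$ for all $b\in J$.
\item[(iii)] $\tr(\ell_z\mid F_J)=\dim\hat Y_J$ for all $z\in F_J^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $J=\{b\}$. The map $(U\cap F_b)\times(\hat Y\cap F_b)\to F_b^\circ$ is finite, and its source contains the whole fibre $\phi^{-1}(z)$ for every ordinary $z\in F_b^\circ$. So the closure of the union of these fibres is $U_{\{b\}}\times\hat Y_{\{b\}}$, where the factors are the unions of the components of maximal dimension of $U\cap F_b$ and $\hat Y\cap F_b$. Now (i) follows from the continuity of $\Phi$.

For arbitrary $J$ and $z\in F_J^\circ$, the cycle $\Phi(b,z)$ is supported on the finite set $\phi^{-1}(z)$. As $J$ is connected, the cycle does not depend on $b\in J$, so its points lie in $F_J\times F_J$. Hence the union of the supports over $F_J^\circ$ is
$$U_J\times\hat Y_J:=(U_{\{b\}}\cap F_J)\times(\hat Y_{\{b\}}\cap F_J),$$
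for any $b\in J$. The map $U_J\times\hat Y_J\to F_J^\circ$ is finite, and it is open by the continuity of $\Phi$. Therefore each component maps onto $F_J^\circ$, and both factors are equidimensional.

Near a general $z\in F_J^\circ$, the map $\beta|_{F_J^\circ}$ is a weighted mean, with constant weights, of the $\hat Y_J$-components of the local inverses of $U_J\times\hat Y_J\to F_J^\circ$. Their differentials are projections of rank $\dim\hat Y_J$. This gives (iii) for general $z$, and hence for all $z$.
\end{proof}

Now fix a general $u\in U$. Let $J\subset G$ be the closure of $\{b(u,x)\mid(u,x)\in\Omega\}$, which is irreducible, and put
$$C:=F_J,\qquad\Theta:=\bigcap_{b\in J}E_b,\qquad e:=\dim\hat Y_J.$$
Then $u\in C$ and $\hat T_u+C\subset\Theta$, and both $C$ and $\Theta$ are invariant under $\ell_u$. There is some $y\in\hat Y$ with $u+y$ ordinary, so $u\in U_J$ by Lemma \ref{lem:flat}. Our aim is to show that $e=0$.

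Let $(u,x)\in\Omega$ and $b=b(u,x)$. The space $K_u$ kills $\Theta$, so Lemma \ref{lem:pairs}(ii) gives $\Theta+F_b=\hat T_u+F_b$. For $c\in C$ we have $M(c)K_u=0$, and then \eqref{eq:sym} and Lemma \ref{lem:pairs}(ii) show that the image of $M(c)$ lies in $I_u$. Put
$$p(c):=P(c+x).$$
Up to a non-zero constant, this is the determinant of $M(c):K_x\to I_u$. So $p$ is a form of degree $\rho$ on $C$ with $p(u)\neq0$. We have $P(c+\epsilon x)=\epsilon^\rho p(c)$, and the multiplicity of $P$ at $c$ is at least the corank of $M(c)$. Therefore
\begin{equation}\label{eq:mult}
\operatorname{mult}_cP=\rho\iff p(c)\neq0.
\end{equation}

\begin{lemma}\label{lem:nil}
The form $p$ is invariant under translation by the linear span of $\hat Y_J$. Moreover, for every $(x,x')\in\Omega$, the operator $\ell_x$ preserves $I_x$ and is nilpotent on it.
\end{lemma}

\begin{proof}
For the first assertion we may assume that $e>0$. Let $U'$ be a component of $U_J$ through $u$, let $\hat Y'$ be any component of $\hat Y_J$, and let $(u',y')\in U'\times\hat Y'$ be general. Then $p(u')\neq0$ and $p(u'+y')\neq0$. Also, $u'$ and $y'$ are smooth points of $U_J$ and $\hat Y_J$, and
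\begin{equation}\label{eq:split}
T_{u'}U'\oplus T_{y'}\hat Y'=C\cap\ker h.
\end{equation}

Fix $\lambda_0\neq0$. Since $\hat Y'$ is a cone, \eqref{eq:split} shows that $\phi$ is injective on $\mathcal N\cap(U_J\times\hat Y_J)$ for a small neighbourhood $\mathcal N$ of $(u',\lambda_0y')$. For $z\in F_b^\circ$ near $u'+\lambda_0y'$, let $\beta_0(z)$ be the mean of the $\hat Y$-components of those points of $\Phi(b,z)$ that lie in $\mathcal N$. This is a holomorphic vector field on an open subset of $F_b^\circ$, and $dP(\beta_0)=\rho P$ by \eqref{eq:P}. So its flow multiplies $P$ by constants, and preserves the multiplicity of $P$. By Lemma \ref{lem:flat}(i), $\beta_0(u'+\lambda y')=\lambda y'$ for $\lambda$ near $\lambda_0$. Hence the multiplicity of $P$ at $u'+\lambda y'$ is locally constant, and so constant, for $\lambda\in\C^*$. By \eqref{eq:mult}, the polynomial $\lambda\mapsto p(u'+\lambda y')$ has no roots, so it is constant.

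We have shown that $p(u'+y')=p(u')$ on $U'\times\hat Y'$. In particular $dp_{u'}$ vanishes on $\hat Y'$, and hence on its span. For general $(u',y')$, the forms $dp_{u'+y'}$ and $dp_{u'}$ agree on $T_{u'}U'$ and both vanish on $T_{y'}\hat Y'$. By \eqref{eq:split} they agree on $C\cap\ker h$. So $dp$ vanishes on the span of $\hat Y'$ at a general point of $C^\circ$, and therefore at every point of $C$. This proves the first assertion.

The vector $\beta(u)$ lies in the span of $\hat Y_J$. By \eqref{eq:M}, $\ell_u$ preserves $I_u$ and
$$\det(1+\lambda\ell_u\mid I_u)=p(u+\lambda\beta(u))/p(u)=1$$
for all $\lambda$. So $\ell_u$ is nilpotent on $I_u$. By homogeneity the second assertion holds for a general pair in $\Omega$, and by continuity it holds for all pairs.
\end{proof}

\begin{lemma}\label{lem:theta}
$\dim\Theta=n+1+e$.
\end{lemma}

\begin{proof}
Let $z\in F_b^\circ$ be ordinary, and take traces on $E_b/F_b$. By Lemma \ref{lem:nil} we have $\tr(\ell_{y_i}\pi_i)=0$ and $\tr(\ell_{u_i}(1-\pi_i))=0$. As $\ell_z=\ell_{u_i}+\ell_{y_i}$, we get $\tr(\ell_z\pi_i)=\tr\ell_{u_i}=\rho$ by \eqref{eq:traces}. Averaging over $i$ gives $\tr\ell_z^2=\rho$, and this identity extends to all $z\in F_b^\circ$.

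Now put $\ell:=\ell_u$, and let $b=b(u,x)$ with $x$ general. The space $Q:=E_b/(\Theta+F_b)$ has dimension $\rho$, and $\ell$ is nilpotent on $I_u=(\Theta+F_b)/F_b$. Hence $\tr(\ell\mid Q)=\tr(\ell^2\mid Q)=\rho$, so
\begin{equation}\label{eq:square}
\tr((\ell-1)^2\mid Q)=0.
\end{equation}
We denote generalized $\nu$-eigenspaces of $\ell$ by a superscript $\nu$. For $\nu\neq0$, nilpotency on $I_u$ gives $\Theta^\nu\subset F_b$ for general $b\in J$. Therefore
\begin{equation}\label{eq:nu}
\Theta^\nu=C^\nu\qquad\text{for }\nu\neq0.
\end{equation}

We claim that $\ell$ is unipotent on $V/\Theta$. Let $W$ and $W^\nu$ be the closures of the images of $\hat X$ in $V/\Theta$ and in $(V/\Theta)^\nu$. The tangent space to $W$ at the image of $x$ is $E_b/\Theta$, which is $\ell$-invariant. So the tangent space to $W^\nu$ is $E_b^\nu/\Theta^\nu$, and $W=\prod_\nu W^\nu$ by dimension. Consequently $J$ is a dense open subset of $\prod_\nu J^\nu$, where $J^\nu$ is the closure of $\{E_b^\nu\mid b\in J\}$ in a Grassmannian of $V^\nu$. For general $b$ we have $K_u=T_bJ$. So Lemma \ref{lem:pairs}(ii) shows that $(\Theta+F_b)^\nu$ is the common kernel of the tangent space to $J^\nu$ at $E_b^\nu$.

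Let $\nu$ be an eigenvalue of $\ell$ on $V/\Theta$. As $\hat X$ spans $V$, the $\nu$-component of the general point $x\in F_b$ is not in $\Theta$, so $F_b^\nu\not\subset\Theta$. If $Q^\nu$ were zero, then $J^\nu$ would be a point, and $E_b^\nu=\Theta^\nu$, a contradiction. Thus $\nu$ is an eigenvalue on $Q$.

Suppose that $\nu\neq0$. Then $F_b^\nu=(\Theta+F_b)^\nu$ depends only on $E_b^\nu$, for $b$ in a dense open subset of $J$. Let $J'$ be the fibre through $b$ of the projection from this open subset to $J^\nu$. It is irreducible, $C\subset F_{J'}$, and $F_{J'}^\nu=F_b^\nu$. For $\mu\neq\nu$ the set $J'$ dominates $J^\mu$, so $F_{J'}^\mu\subset\Theta^\mu$. By \eqref{eq:nu}, $F_{J'}^\mu=C^\mu$ for $\mu\neq0,\nu$. Lemma \ref{lem:flat}(iii) now gives
$$\nu\cdot\dim(F_b^\nu/C^\nu)=\tr(\ell\mid F_{J'})-\tr(\ell\mid C)\in\mathbb Z.$$
Since $F_b^\nu\neq C^\nu$, the number $\nu$ is rational. So all eigenvalues of $\ell$ on $Q$ are real, and by \eqref{eq:square} they all equal $1$. This proves the claim.

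By \eqref{eq:nu}, $\ell$ is nilpotent on $\Theta/C$. Using \eqref{eq:traces} and Lemma \ref{lem:flat}(iii), we obtain
$$r+1=\tr(\ell\mid E_b/\Theta)+\tr(\ell\mid C)=s+1-\dim\Theta+e.$$
The lemma follows, since $s=n+r+1$.
\end{proof}

\begin{proposition}\label{prop:vanish}
If $SX\neq\p^N$, then $\beta$ vanishes on $\hat X$.
\end{proposition}

\begin{proof}
Let $Y_0\subset Y$ be the set of points $[y]$ such that $(x,y)\notin\Omega$ for all $x$. It is a proper closed subset of $Y$, so $\dim T(Y_0,X)\leq n+r-1=s-2$.

We first show that $T_uX\cap H\not\subset T(Y_0,X)$ for general $u\in U$. Since $r<n$ we have $s\leq2n$, so $T(X,X)=SX$ by Theorem \ref{thm:zak}. Hence the map $(u,w)\mapsto u+w$ from the tangent bundle of $U$ to $V$ has generic rank $s$. At every point, its differential has the same image as that of $(u,w)\mapsto w$, because both images contain $T_uU$ and they agree modulo $T_uU$. So the spaces $T_uX\cap H=\p(T_uU)$ sweep out an irreducible variety of dimension $s-1$, as required.

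Take a general $u$, and suppose that $e>0$. Let $Y'\subset Y$ be the projectivization of a component of $\hat Y_J$. For $y\in\hat Y'\setminus0$ and general $x$, Lemma \ref{lem:nil} gives $P(y+x)=p(y)=p(0)=0$ on $F_{b(u,x)}$. So $x+y\notin S'$ for general $x$, and hence $Y'\subset Y_0$.

On the other hand, $\hat T_y\subset E_b$ for all $y\in\hat Y'\setminus0$ and all $b\in J$, by Lemma \ref{lem:flat}(i). Thus $T(Y',X)\subset\p(\Theta)\cap H$. The left-hand side has dimension $n+e-1$ by Theorem \ref{thm:zak}, and so has the right-hand side by Lemma \ref{lem:theta}. Therefore
$$T_uX\cap H\subset\p(\Theta)\cap H=T(Y',X)\subset T(Y_0,X),$$
a contradiction. So $e=0$, that is, $\hat Y_J=\{0\}$, and $\beta(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prol}]
By Proposition \ref{prop:prol} it is enough to show that $\beta$ vanishes on $\hat X$. If $SX\neq\p^N$, this is Proposition \ref{prop:vanish}. Assume that $X$ is a set-theoretic intersection of quadrics, and let $u=u'+y$ with $u,u'\in U$ and $y\in\hat Y$. If $y\neq0$, then $[u]$, $[u']$ and $[y]$ are three distinct collinear points of $X$. The line through them lies in $X$, and hence in $T_{[y]}X\subset H$, which is absurd. So $\phi^{-1}(u)=\{(u,0)\}$. As $\phi$ is proper, all the $y_i$ tend to $0$ when an ordinary point $z$ tends to $u$. Thus $\beta(u)=0$.
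\end{proof}

\end{document}
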